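\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sm}{\setminus}

\begin{document}

\title[The multipartite Erd\H{o}s--Stone problem]{The multipartite Erd\H{o}s--Stone problem for any number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ex_k(n,K_{r+1}(t))$ be the largest size of a $K_{r+1}(t)$-free $k$-partite graph with parts of size $n$. Han and Zhao expressed it exactly through a Zarankiewicz number when $t\le3$, $r<k\le 2r$ and $n$ is large, and conjectured the same formula for all $t$. We give an exact formula for $t\le 3$ and \emph{every} $k>r$. For general $t$ we prove their conjecture under one hypothesis: that the Zarankiewicz numbers of $K_{t,t}$ and $K_{t-1,t}$ differ by at least $Cn^{2-2/t}$. Conversely, the conjecture forces a gap of order at least $n^{3/2}$, so for $t=4$ and $k=2r$ our hypothesis is necessary up to the value of $C$. With no hypothesis, we obtain a formula with error $O(n^{2-2/t})$ for all $r$, $k$ and $t$.
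\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem \cite{Tu} says that the largest $K_{r+1}$-free graph on $n$ vertices is the balanced complete $r$-partite graph, whose size we denote by $t_r(n)$. Let $K_{r+1}(t)$ be the complete $(r+1)$-partite graph with classes of size $t$. By the Erd\H{o}s--Stone theorem \cite{ESt}, forbidding $K_{r+1}(t)$ instead allows only $o(n^2)$ more edges. For $t\le3$, Erd\H{o}s and Simonovits \cite{ES} showed that every large extremal graph is the join of an extremal $K_{t,t}$-free graph and $r-1$ extremal $K_{1,t}$-free graphs. Desai and Gupta \cite{DG} proved a similar result when the smallest class of the forbidden graph is much smaller than the others. Xu \cite{Xu} recently showed that joins are approximately extremal for a wide class of forbidden families.

We consider multipartite host graphs. Let $\cG_k(n)$ be the family of $k$-partite graphs with $k$ given parts of size $n$, and let $\ex_k(n,F)$ be the largest size of an $F$-free member. Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES} proved that $\ex_k(n,K_{r+1})=t_r(k)n^2$, and Chen, Lu and Yuan \cite{CLY} proved the corresponding stability theorem. Han and Zhao \cite{HZ} began the exact study of $\ex_k(n,K_{r+1}(t))$.

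Throughout, $k>r\ge2$ and $t\ge2$ are fixed, and
\[
k=ar+b\quad\text{with } 1\le b\le r,\qquad m=a+1=\lceil k/r\rceil .
\]
Let $z_t^{(m)}(n)=\ex_m(n,K_{t,t})$ be the $m$-partite Zarankiewicz number. Define
\[
g(n,r,k,t)=t_r(k)n^2+z_t^{(m)}(n)+h,
\]
where
\[
h=\begin{cases}
(t-1)(b-1)n+\min\{b-1,r-b\}\lfloor (t-1)^2/4\rfloor &\text{if } a=1,\\[2pt]
\lfloor (t-1)(k-m)n/2\rfloor &\text{if $a\ge3$ is odd and $b\ge2$},\\[2pt]
(b-1)\lfloor (t-1)mn/2\rfloor+(r-b)\lfloor (t-1)an/2\rfloor &\text{otherwise.}
\end{cases}
\]
For $a=1$, that is, for $k\le 2r$, this is the function introduced in \cite{HZ}.

\begin{theorem}[Han and Zhao \cite{HZ}]\label{thm:HZ}
Let $r<k\le2r$. Then $\ex_k(n,K_{r+1}(t))\ge g(n,r,k,t)$ for $n\ge 8t^2$. Equality holds if $t\in\{2,3\}$ and $n$ is sufficiently large.
\end{theorem}

Han and Zhao conjectured that equality holds for all $t\ge 2$ and large $n$, and asked what happens for $k>2r$. We first extend the lower bound.

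\begin{theorem}\label{thm:lower}
For all $k>r$ and sufficiently large $n$, we have $\ex_k(n,K_{r+1}(t))\ge g(n,r,k,t)$.
\end{theorem}

The upper bound involves a second Zarankiewicz number. Let $1\le j<t$, and call the class of size $t$ in $K_{j,t}$ its \emph{large} class. If $r\mid k$, put $\hat z_j(n)=\ex_m(n,K_{j,t})$. If $r\nmid k$, let $\hat z_j(n)$ be the largest size of a graph in $\cG_m(n)$ with no $K_{j,t}$ whose large class avoids the last part; for $m=2$ this is the classical number $z(n,n;j,t)$. In both cases $\hat z_j(n)=O(n^{2-1/j})$ by \cite{KST}. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is $C=C(r,k,t)$ such that the following holds for every $n\ge C$ with
\begin{equation}\label{G}\tag{$G$}
z_t^{(m)}(n)-\hat z_{t-1}(n)\ge Cn^{2-2/t}.
\end{equation}
\begin{enumerate}
\item If $a=1$, or $b\in\{1,r\}$, or $t\le 2a^2$, then $\ex_k(n,K_{r+1}(t))=g(n,r,k,t)$.
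\item In all other cases, $0\le \ex_k(n,K_{r+1}(t))-g(n,r,k,t)\le rt^2$.
\item If $r\mid k$, then every extremal graph is the join of $r$ graphs, each on $m$ whole parts. One of them is extremal for $K_{t,t}$ in $\cG_m(n)$, and the others are extremal for $K_{1,t}$.
\end{enumerate}
\end{theorem}

It is known that $n^{2-2/t}=o(z_t^{(m)}(n))$ for every $t$; see \eqref{eq:zlow}. So \eqref{G} holds for large $n$ whenever $\hat z_{t-1}(n)\le(1-\delta)z_t^{(m)}(n)$ for a fixed $\delta>0$. Since $z_t^{(2)}(n)=\Theta(n^{2-1/t})$ for $t=2,3$ \cite{KST,Br}, we obtain the following.

\begin{cor}\label{cor}
If $t\in\{2,3\}$, then $\ex_k(n,K_{r+1}(t))=g(n,r,k,t)$ for all $k>r$ and sufficiently large $n$. Moreover, the conjecture of Han and Zhao holds for every $t$ such that $z_t^{(2)}(n)/n^{2-1/(t-1)}\to\infty$.
\end{cor}

The proof in \cite{HZ} needs both $z_t^{(2)}(n)=\Omega(n^{2-1/t})$ and an estimate for how fast the Zarankiewicz number drops when one part shrinks. We need neither. For $t\le3$, part (3) of Theorem~\ref{thm:main} also sharpens the structure theorem of \cite{HZ}, which allows a bounded set of exceptional vertices and missing edges between the $r$ graphs.

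We cannot verify \eqref{G} for any $t\ge4$, so the conjecture itself remains open for those $t$. However, for $k\ge r+2$ an inequality of this kind cannot be avoided.

\begin{proposition}\label{prop:conv}
Let $k\ge r+2$. If $\ex_k(n,K_{r+1}(t))\le g(n,r,k,t)+O(n)$, then
\[
z_t^{(m)}(n)-\ex_m(n,K_{t-1,t})\ge(1-o(1))n^{3/2}.
\]
\end{proposition}

For $t=4$ and $r\mid k$, this is exactly \eqref{G} with $1-o(1)$ in place of $C$. Finally, we have an estimate that needs no hypothesis. Its error term is $o(z_t^{(m)}(n))$.

\begin{theorem}\label{thm:asym}
For all $k>r\ge2$ and $t\ge2$,
\[
\ex_k(n,K_{r+1}(t))=t_r(k)n^2+z_t^{(m)}(n)+O(n^{2-2/t}).
\]
\end{theorem}

\medskip\noindent\textbf{Notation.}
We write $F=K_{r+1}(t)$ and $z=z_t^{(m)}(n)$. The parts $V_1,\dots,V_k$ of the host graph are called \emph{clusters}. For a vertex set $S$, we write $d(v,S)$ for the number of neighbors of $v$ in $S$, $e(S)$ for the number of edges inside $S$, and $\kappa(S)$ for the number of pairs in $S$ whose ends lie in different clusters. A vertex counts as one of its own non-neighbors.

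\section{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:conv}}

We need nearly regular multipartite graphs without short cycles. The proof is the switching argument of Erd\H{o}s and Sachs \cite{ESa}.

\begin{lemma}\label{lem:girth}
Fix $d\ge1$ and let $n$ be large. Let $U$ be partitioned into parts of size at most $n$. Suppose that either $|U|\ge5n/2$, or there are exactly two parts, both of size $n$. Then some graph on $U$ in which all parts are independent has girth at least $5$, maximum degree at most $d$, and $\lfloor d|U|/2\rfloor$ edges.
\end{lemma}

\begin{proof}
Take a largest graph with independent parts, girth at least $5$ and maximum degree at most $d$. Suppose it has fewer than $\lfloor d|U|/2\rfloor$ edges. Call a vertex \emph{deficient} if its degree is less than $d$.

Suppose first that there are deficient vertices $u,v$ in different parts. By maximality every deficient vertex is within distance $3$ of $u$ or $v$, so there are $\Omega(n)$ edges. Suppose instead that all deficient vertices lie in one part $V$. Counting degrees excludes the case of two equal parts, and then shows that $\Omega(n)$ edges avoid $V$. In this case let $u,v$ be two deficient vertices, or let $u=v$ have degree at most $d-2$.

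In both cases there is an edge $xy$ at distance at least $5$ from $u$ and $v$, with $x$ outside the part of $u$ and $y$ outside the part of $v$. Replacing $xy$ by $ux$ and $vy$ contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Theorem~\ref{thm:HZ} we may assume $a\ge2$. Group the clusters into sets $U_1,\dots,U_r$, the first $b$ with $m$ clusters and the others with $a$ clusters. If $a$ and $n$ are odd and $b\ge2$, move $2\lfloor (r-b)/2\rfloor$ vertices from one cluster of $U_2$ into distinct sets $U_i$ with $i>b$. After this move at most one $U_i$ has odd size.

Join all pairs that lie in different sets $U_i$ and different clusters. The move does not change the number of such pairs, which is $t_r(k)n^2$. Put a $K_{t,t}$-free graph with $z$ edges on $U_1$, and a graph from Lemma~\ref{lem:girth} with $d=t-1$ on every other $U_i$. The total is $g(n,r,k,t)$.

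Suppose there is a copy of $F$. By the girth and degree conditions, each $U_i$ with $i\ge2$ contains at most $t$ of its vertices and meets at most two of its classes. Regard each such $U_i$ that meets the copy as an edge or a loop on the set of $r+1$ classes. This multigraph has at most $r-1$ edges, so two of its components are trees. A tree with $s$ classes accounts for $st$ vertices, of which at most $(s-1)t$ lie outside $U_1$. The two trees thus give a $K_{t,t}$ in $U_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Group the clusters into $U_1,\dots,U_r$ as above, moving no vertex, and join different sets completely. As $k\ge r+2$, the set $U_2$ contains two clusters. Put a $C_4$-free bipartite graph with $(1-o(1))n^{3/2}$ edges between them \cite{KST}, and put an extremal $K_{t-1,t}$-free graph on $U_1$.

A copy of $F$ would have three classes inside $U_1\cup U_2$. The set $U_2$ misses one of them and contains at most one vertex of another, so $U_1$ would contain $K_{t-1,t}$. Hence
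\[
\ex_k(n,F)\ge t_r(k)n^2+\ex_m(n,K_{t-1,t})+(1-o(1))n^{3/2}.
\]
The proposition follows because $h=O(n)$.
\end{proof}

\section{Stability and proof outline}

\subsection{A stability theorem}
Let $Z_1,\dots,Z_r$ be disjoint unions of $a$ clusters each. Divide the other $b$ clusters into sets $W_1,\dots,W_r$, possibly empty, each contained in a single cluster. Join two vertices if they lie in different clusters and in different sets $Z_i\cup W_i$. Let $\mathcal T_{r,k}(n)$ be the family of graphs obtained in this way. Note that if $b=r$, then every $W_i$ is a whole cluster. We use the theorem of Chen, Lu and Yuan \cite{CLY} in the form given in \cite[Section 3.1]{HZ}.

\begin{theorem}\label{thm:stab}
If $G\in\cG_k(n)$ is $F$-free and $e(G)\ge t_r(k)n^2-o(n^2)$, then $G$ differs in $o(n^2)$ edges from some $T\in\mathcal T_{r,k}(n)$.
\end{theorem}

\subsection{Outline of the proofs}
As in \cite{HZ}, we use stability and symmetrization to sort the vertices of an extremal graph into $r$ rows, apart from boundedly many atypical ones. One row, say the first, is dense. As in \cite{ES}, a $K_{j,t}$ there and a $K_{t-j,t}$ in another row usually extend to $F$. We weigh the number of disjoint copies of $K_{j,t}$ against the number of missing edges between rows (a related trade-off appears in \cite{Xu}). This proves Theorem~\ref{thm:asym}. Under \eqref{G} it also restricts the stars in the other rows, outside a small exceptional set $R$, and a direct count then produces the term $h$.

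The main new step is the treatment of $R$. We pick a random vertex in each row other than the first, and copy the members of $R$ adjacent to all of them into the first row. After small corrections that row is still $K_{t,t}$-free. On average it gains more edges than $R$ contributed, unless $R$ already belonged to it.

\subsection{Zarankiewicz numbers}
The K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} states that a bipartite graph with parts $A,B$, where $|B|\le n$, has $O(|A|n^{1-1/j}+n)$ edges if no $j$ vertices of $A$ have $t$ common neighbors. In the other direction, $z=\Omega(n^{2-1/t})$ for $t=2,3$ \cite{KST,Br}. Bohman and Keevash \cite{BK} proved a bound which gives $z=\Omega(n^{2-2/(t+1)}(\log n)^{1/(t^2-1)})$ for every $t$. Consequently
\begin{equation}\label{eq:zlow}
n^{2-2/t}\le n^{2-1/\lceil t/2\rceil}=o(z),\qquad\text{and}\qquad (n^3/z)^{1/2}=O(n^{1-1/t})\ \text{ if } t\ge3.
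\end{equation}

The next observation is from \cite[Section 3.3]{HZ}. Treat halves of two clusters as a single part, and put a separate $K_{t,t}$-free graph between the two remaining halves. With $z_t^{(1)}(n)=0$, this and averaging give
\begin{equation}\label{eq:zgap}
z-z_t^{(a)}(n)\ge z_t^{(2)}(\lfloor n/2\rfloor)=\Omega(z).
\end{equation}

Finally, a nearly extremal $K_{t,t}$-free graph must use nearly all available vertices.

\begin{lemma}\label{lem:split}
Let $H$ be a $K_{t,t}$-free $m$-partite graph with parts of size at most $n$ and $e(H)\ge z-O(n)$. Then $H$ has $mn-O((n^3/z)^{1/2})$ vertices.
\end{lemma}

\begin{proof}
Suppose a part $V$ has $n-\ell$ vertices, where $\ell\ge1$. Put $j=\min\{\ell,\lfloor (z/(2mn))^{1/2}\rfloor\}$. Since $e(H)\ge z/2$, some vertex $v_0$ has at least $j^2\ge\binom{j+1}2$ neighbors outside $V$. Add new vertices $v_1,\dots,v_j$ to $V$. For each pair $0\le\alpha<\beta\le j$, take a different neighbor $w\notin V$ of $v_0$, and replace $v_0w$ by $v_\alpha w$ and $v_\beta w$.

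Any two of $v_0,\dots,v_j$ are non-adjacent and have exactly one common neighbor. So a new $K_{t,t}$ would use only one of them, and would give a $K_{t,t}$ in $H$. We can perform this operation $\lfloor\ell/j\rfloor$ times, gaining at least $\ell j/4$ edges. Hence $\ell j=O(n)$, which gives the bound.
\end{proof}

\section{Main Proofs}

We prove Theorems~\ref{thm:main} and~\ref{thm:asym} together. If either fails, there is a sequence of extremal graphs $G\in\cG_k(n)$ with $n\to\infty$ such that it fails along every subsequence. For Theorem~\ref{thm:main}, letting $C\to\infty$, we may also assume that
\begin{equation}\label{eq:G}
n^{2-2/t}=o(z-\hat z_{t-1}(n)).
\end{equation}
We may therefore pass to subsequences, and implicit constants may depend on the subsequence. By Theorem~\ref{thm:lower}, $e(G)\ge t_r(k)n^2+z+h$.

Choose an integer $\lambda=\lambda(n)$ with
\begin{equation}\label{eq:lambda}
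n^{1-1/t}+(n^3/z)^{1/2}=o(\lambda)\qquad\text{and}\qquad \lambda n^{1-1/t}=o(z).
\end{equation}
When \eqref{eq:G} is assumed, we also require $\lambda n^{1-1/t}=o(z-\hat z_{t-1}(n))$. For $t=2$ take $\lambda=\lceil n^{4/5}\rceil$. For $t\ge3$, by \eqref{eq:zlow} it suffices that $\lambda/n^{1-1/t}$ tends to infinity slowly. Note that $\lambda=o(n)$.

Let $T$, $Z_i$ and $W_i$ be given by Theorem~\ref{thm:stab}. We may assume that the grouping of the clusters does not depend on $n$ and that $|W_i|/n\to w_i$. If $w_i=0$, we merge $W_i$ into a set $W_j$ of the same cluster with $w_j>0$, so that $W_i=\emptyset$. The \emph{clusters of row $i$} are those meeting $Z_i\cup W_i$. Row $i$ is called
\begin{itemize}
\item \emph{full} if $w_i=1$, in which case $W_i$ is a whole cluster,
\item \emph{partial} if $0<w_i<1$, and
\item \emph{bare} if $w_i=0$.
\end{itemize}
Fix $\rho>0$ with $\rho<w_i<1-\rho$ for all partial rows, and fix $\eps>0$ sufficiently small in terms of $\rho,k,t$. A cluster is \emph{movable} unless it lies in $Z_i$ for a row $i$ that is not full. In $T$, a vertex of a movable cluster has $mn$ non-neighbors. Any other vertex lies in some $Z_i$ and has $|Z_i\cup W_i|\le(m-\rho)n$ non-neighbors.

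\subsection*{Minimum degree}
Every vertex $v$ satisfies
\begin{equation}\label{eq:mindeg}
d_G(v)\ge d_T(v)-o(n).
\end{equation}
Indeed, choose $t$ other vertices in the cluster of $v$ that have the same neighborhood in $T$, and whose neighborhoods in $G$ differ from it in $o(n)$ vertices. Replace the neighborhood of $v$ by their common neighborhood. These $t+1$ vertices are independent, so a copy of $F$ through $v$ omits one of the others, which could replace $v$. Thus the new graph is $F$-free, and \eqref{eq:mindeg} follows from the maximality of $G$.

\subsection*{Atypical vertices}
Call $v$ \emph{wild} if we can choose, for each $i$, either $W_i$ or a cluster of $Z_i$, so that the chosen sets lie in $r$ different clusters and $v$ has at least $\eps n$ neighbors in each. Otherwise $v$ is \emph{tame}. Let $X$ be the set of wild vertices. The neighborhood of a wild vertex contains $\Omega(n^{rt})$ copies of $K_r(t)$, and each copy has fewer than $t$ common neighbors. Hence $|X|=O(1)$.

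\begin{claim}\label{clm:rows}
For each tame $v\in V_p$ there is a row $i$ such that
\begin{itemize}
\item[(i)] $V_p$ is a cluster of row $i$, or row $i$ is bare and $V_p$ is movable;
\item[(ii)] $v$ has at most $m\eps n$ neighbors in $Z_i\cup W_i$, and at most $2m\eps n$ non-neighbors outside $Z_i\cup W_i\cup V_p$.
\end{itemize}
\end{claim}

\begin{proof}
As $v$ is tame, for some $i$ it has fewer than $\eps n$ neighbors in every cluster of $Z_i$. Suppose that some such $i$ has $V_p\not\subseteq Z_i$. Then $v$ has at least $(m-a\eps)n$ non-neighbors in $Z_i\cup V_p$. By \eqref{eq:mindeg}, $V_p$ is movable and $v$ has at most $m\eps n$ further non-neighbors. If $W_i\not\subseteq V_p$, then $v$ is wild: choose $W_i$, and for $j\ne i$ choose a cluster of $Z_j$ other than $V_p$, or the cluster $W_j$ if $Z_j=V_p$. So $W_i\subseteq V_p$, and (i) and (ii) hold.

Otherwise $i$ is unique and $V_p\subseteq Z_i$. Then $d(v,W_i)<\eps n$ because $v$ is tame, and (ii) follows from \eqref{eq:mindeg}.
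\end{proof}

Put each tame vertex in a row given by Claim~\ref{clm:rows}, and each wild vertex of $Z_i\cup W_i$ in row $i$. This gives a partition $U_1,\dots,U_r$. Since $G$ and $T$ differ in $o(n^2)$ edges, $U_i$ and $Z_i\cup W_i$ differ in $o(n)$ vertices.

Call a partition into rows \emph{admissible} if every vertex satisfies (i), as ours does. For such a partition define
\[
I_i=U_i\sm Z_i\ \text{ for bare rows } i,\qquad L_l=(Z_l\cup W_l)\sm U_l\ \text{ for full rows } l .
\]
The vertices of the sets $I_i$ are \emph{visitors}, and they include all vertices of the sets $L_l$. Two vertices from different clusters form an \emph{$I$-pair} if they lie in the same $I_i$, and an \emph{$L$-pair} if they lie in the same $L_l$. They form a \emph{missing pair} if they are non-adjacent and lie in different rows. Let $\mu$ be the number of missing pairs, let $\mu(v)$ be the number that contain $v$, and put $D=\sum_i\kappa(I_i)+\sum_l\kappa(L_l)$.

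For a partial row, $\kappa(U_i)=\binom a2n^2+an(|U_i|-an)$. The same formula holds with the extra term $\kappa(I_i)$ for a bare row, and with the extra term $\kappa(L_i)$ for a full row. Summing over the rows, we see that every graph in $\cG_k(n)$ with an admissible partition has exactly
\begin{equation}\label{eq:id}
t_r(k)n^2-D-\mu+\sum_{i=1}^re(U_i)
\end{equation}
edges. In $G$, each tame $v\in U_i$ has $d(v,U_i)\le2m\eps n$ and $\mu(v)\le3m\eps n$.

\begin{claim}\label{clm:ext}
Let $s\in\{1,2\}$, and let $K$ be a copy of $K_{s+1}(t)$ on tame vertices of $s$ rows. Then $K$ meets all clusters of some full row other than these $s$ rows. In particular, $K$ contains an $L$-pair.
\end{claim}

\begin{proof}
Otherwise each remaining row has a cluster that avoids $K$ and consists, up to $o(n)$ vertices, of tame vertices of that row. (For a row $j$ that is not full, take any cluster of $Z_j$.) Choosing $t$ tame vertices greedily from each of these clusters extends $K$ to $F$.
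\end{proof}

\subsection*{First estimate on $e(G)$}
Let $H$ be the graph on the tame vertices formed by the edges of $G$ that lie inside a row and are not $L$-pairs. Let $B$ be the graph of all missing pairs, $I$-pairs and $L$-pairs. An $L$-pair inside a row is counted twice in $D$, so \eqref{eq:id} gives $e(G)\le t_r(k)n^2-e(B)+e(H)+O(n)$.

By Claim~\ref{clm:ext}, $H$ has no $K_{t,t}$ between two clusters. Hence
\begin{equation}\label{eq:touch}
\text{every vertex set $S$ meets $O(|S|n^{1-1/t}+n)$ edges of $H$.}
\end{equation}
Let $Q$ be the set of vertices of degree at least $\lambda$ in $B$, and let $H_i$ be the part of $H-Q$ in row $i$. Since $|Q|\le2e(B)/\lambda$, \eqref{eq:lambda} and \eqref{eq:touch} yield
\begin{equation}\label{eq:first}
z\le e(G)-t_r(k)n^2\le\sum_{i=1}^re(H_i)-\frac{e(B)}2+O(n).
\end{equation}

A \emph{slice} of row $i$ is an induced subgraph of $H_i$ whose vertices outside $Z_i$ all lie in one cluster. It is $m$-partite and contains no $L$-pair, so it is $K_{t,t}$-free. If $H_i$ is not itself a slice, then row $i$ is bare and has two visitors outside $Q$ from different clusters. Every vertex of $I_i$ forms an $I$-pair with one of them, so $|I_i|<2\lambda$. By \eqref{eq:touch},
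\begin{equation}\label{eq:slice}
\text{either $H_i$ is a slice, or all but $o(z)$ of its edges lie inside $Z_i$.}
\end{equation}
So we may assume that row $1$ has a slice with at least $z/(2r)$ edges.

Call a slice \emph{$j$-rich} if, for every cluster $V_q$, it contains $2t\lambda$ disjoint copies of $K_{j,t}$ whose large classes avoid $V_q$. When $r\mid k$ we drop the condition on $V_q$; in that case all rows are full and there are no visitors. If a slice is not $j$-rich, then for some $q$ all such copies can be destroyed by deleting $O(\lambda)$ vertices. Thus
\begin{equation}\label{eq:rich}
\text{a slice that is not $j$-rich has at most $\hat z_j(n)+O(\lambda n^{1-1/t})$ edges.}
\end{equation}

\begin{claim}\label{clm:rich}
If row $1$ has a $j$-rich slice, where $1\le j<t$, then $e(H_i)=O(n^{2-1/(t-j)})$ for all $i\ge2$.
\end{claim}

\begin{proof}
Let $V_p,V_q$ be clusters joined by an edge of $H_i$. At most one of them meets the slice. Indeed, if row $1$ is full, the edge would otherwise be an $L$-pair, and if row $1$ is not full, then $Z_1\subseteq U_1$. Say $V_p$ avoids the slice.

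Suppose $H_i$ contains a $K_{t-j,t}$ with its large class in $V_p$ and its other class in $V_q$. Its vertices have fewer than $2t\lambda$ neighbors in $B$ altogether. So the slice contains a $K_{j,t}$ whose large class avoids $V_q$ and which has no edge of $B$ to this copy. Merging the two small classes gives a $K_3(t)$ with no $L$-pair, contrary to Claim~\ref{clm:ext}. The K\H{o}v\'ari--S\'os--Tur\'an theorem now gives the bound.
\end{proof}

By \eqref{eq:zlow} and \eqref{eq:rich}, our slice in row $1$ is $\lceil t/2\rceil$-rich. Hence $e(H_i)=O(n^{2-2/t})$ for $i\ge2$, and \eqref{eq:first} gives
\begin{equation}\label{eq:H1}
e(H_1)\ge z-O(n^{2-2/t}).
\end{equation}
By \eqref{eq:zgap} and \eqref{eq:slice}, $H_1$ is a slice, so $e(H_1)\le z$. Now \eqref{eq:first} proves Theorem~\ref{thm:asym}.

\medskip
From now on we assume \eqref{eq:G}. By \eqref{eq:rich} and \eqref{eq:H1}, $H_1$ is $(t-1)$-rich, so $e(H_i)=O(n)$ for $i\ge2$. Then \eqref{eq:first} gives $e(B)=O(n)$ and $e(H_1)\ge z-O(n)$. By Lemma~\ref{lem:split}, $H_1$ has $mn-o(\lambda)$ vertices. Therefore
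\begin{equation}\label{eq:summary}
\text{row $1$ is full},\qquad |L_1|=o(\lambda),\qquad \mu+D=O(n),\qquad |Q|=O(n/\lambda)=o(n^{1/t}).
\end{equation}
For $i\ge2$, let $R_i$ be the set of tame $v\in U_i$ with $\mu(v)\ge\lambda$. Put $R=X\cup R_2\cup\dots\cup R_r$. As $R\subseteq X\cup Q$, we have
\begin{equation}\label{eq:R}
|R|\le|R|^{t-1}=o(\lambda).
\end{equation}
The graph $G-R$ has the following property.
\begin{itemize}
\item[$(\ast)$] If $i\ge2$, then every star $K_{1,t}$ in row $i$ with no leaf in $L_1$ meets all clusters of some full row $l\notin\{1,i\}$.
\end{itemize}
Indeed, as $H_1$ is $(t-1)$-rich, it contains a $K_{t-1,t}$ that forms no missing pair with the star and whose large class avoids the cluster of the center. Together they form a $K_3(t)$, and Claim~\ref{clm:ext} applies.

\subsection*{Counting the edges in the sparse rows}
Let $h^*=h$ in the cases of Theorem~\ref{thm:main}(1), and let $h^*=h+rt^2$ otherwise.

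\begin{claim}\label{clm:count}
If a graph in $\cG_k(n)$ with an admissible partition satisfies $(\ast)$, then
\[
\Sigma:=\sum_{i\ge2}e(U_i)-D\le(t-1)|L_1|+h^*.
\]
\end{claim}

\begin{proof}
A vertex of $L_1\cap U_i$ has at most $t-1$ neighbors in $Z_i$, and its other edges in $U_i$ are $I$-pairs. So deleting $L_1$, together with the pairs it contributes to $D$, lowers $\Sigma$ by at most $(t-1)|L_1|$. We do this and prove $\Sigma\le h^*$.

Now $\sum_{i\ge2}|U_i|=(k-m)n$. By $(\ast)$, every full or partial row $i\ge2$ has maximum degree at most $t-1$. A \emph{source} is either a set $Z_l\cup W_l$ for a full row $l\ge2$, or a cluster divided among partial rows. There are $b-1$ sources, and each visitor belongs to exactly one.

\smallskip\noindent\emph{Case $a=1$.}
For a full row $l\ge2$, let $x_l\le x_l'$ be the numbers of vertices of $L_l$ in its two clusters. Then $e(U_l)\le(t-1)(n-x_l')$ and $\kappa(L_l)\ge x_l^2$. A partial row has $e(U_i)\le(t-1)|U_i\sm Z_i|$.

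Let $v$ be a visitor in a bare row $i$. From each full row $l\ge2$ discard one cluster. If $v\in L_l$, discard the cluster not containing $v$. Otherwise discard a cluster containing at most half of the neighbors of $v$ in $L_l\cap U_i$. By $(\ast)$, at most $t-1$ neighbors of $v$ in $U_i$ remain. They include all its neighbors in $Z_i$ and at least half of its neighbors from other sources. Summing over $v$ shows that $e(U_i)$ is at most $(t-1)|I_i|$ plus the number of $L$-pairs in $U_i$.

Put $c_{li}=|L_l\cap U_i|$ for bare rows $i$. Adding these bounds gives $\Sigma\le(t-1)(b-1)n+\Phi$, where
\[
\Phi=\sum_lx_l(t-1-x_l)-\sum_i\sum_{l<l'}c_{li}c_{l'i}.
\]
Let $\theta=\lfloor(t-1)^2/4\rfloor$. Clearly $\Phi\le(b-1)\theta$. To prove $\Phi\le(r-b)\theta$, decrease the integers $c_{li}$ until $\sum_ic_{li}=2x_l$ for all $l$; this does not decrease $\Phi$. Then $\Phi=\sum_i\Phi_i$, summed over at most $r-b$ bare rows, where
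\[
\Phi_i=\sum_l\frac{c_{li}}2(t-1-x_l)-\sum_{l<l'}c_{li}c_{l'i}.
\]
Note that $c_{li}/2\le x_l$. So $\Phi_i\le\theta$ if $c_{li}>0$ for at most one $l$. Otherwise, with $c=\frac12\sum_lc_{li}$,
\[
\Phi_i\le c(t-1-c)-\frac12\sum_{l<l'}c_{li}c_{l'i}\le\frac{(t-1)^2}4-\frac12\le\theta .
\]

\smallskip\noindent\emph{Case $a\ge2$.}
For each bare row $i$ and full row $l\ge2$, take a cluster of row $l$ with fewest vertices in $U_i$, and mark these vertices. Let $x_l$ be the number of marked vertices of $L_l$. By $(\ast)$, the unmarked vertices of each row $i\ge2$ span a graph of maximum degree at most $t-1$. A marked vertex of $U_i$ has at most $t-1$ neighbors in $Z_i$, and its other edges in $U_i$ are $I$-pairs.

We have $\kappa(L_l)\ge\binom m2x_l^2$, and the unmarked vertices of $L_l$ form at least $\binom a2x_l$ $I$-pairs. If $s_i$ sources meet the bare row $i$, then its unmarked vertices form at least $\binom{s_i}2$ further $I$-pairs. Let $\pi$ be the number of rows $i\ge2$ for which $t-1$ times the number of unmarked vertices is odd. Then
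\[
2\Sigma\le(t-1)(k-m)n-\pi-\sum_is_i(s_i-1)+\sum_l\Big((t-1)x_l-2\tbinom m2x_l^2-2\tbinom a2x_l\Big).
\]
Each term of the last sum is at most $t^2$, and $(t-1)(k-m)n\le2h+r$. So $\Sigma\le h+rt^2$.

If $b\in\{1,r\}$, then there are no visitors, and the degree bound gives $\Sigma\le h$ directly. Suppose $1<b<r$ and $t\le2a^2$. Since $\binom m2+\binom a2=a^2$, we get
\begin{equation}\label{eq:par}
2\Sigma\le(t-1)(k-m)n-\Big(\pi+\sum_is_i(s_i-1)+\sum_lx_l\Big).
\end{equation}
If $a$ is odd or $(t-1)n$ is even, then $\Sigma\le h$ because $\Sigma$ is an integer.

Otherwise $2h=(t-1)(k-m)n-(b-1)$. At most $\sum_lx_l$ sources have a marked vertex, and at most $\sum_is_i(s_i-1)$ sources share a row with another source. For any other source, the rows it meets consist of that source and some whole sets $Z_i$. Their total size is odd, so one of them is counted by $\pi$. Thus the bracket in \eqref{eq:par} is at least $b-1$, and $\Sigma\le h$.
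\end{proof}

\subsection*{Removing the exceptional vertices}
Let $X_1$ be the set of wild vertices in $Z_1\cup W_1$ that have at most $\eps n$ non-neighbors outside $Z_1\cup W_1$.

\begin{claim}\label{clm:R}
$R=X_1$.
\end{claim}

\begin{proof}
Suppose not. As $|X_1|=O(1)$, we have $|R|=O(|R\sm X_1|)$. Put $U=U_1\sm R$, and let $\mu_0$ be the number of missing pairs that avoid $R$. By Claim~\ref{clm:ext}, $G[U]$ is $K_{t,t}$-free.

For each $q$ let $V_q'=V_q\sm(R\cup L_1)$, a set of size $n-o(\lambda)$. Choose a \emph{sample} $u_1,\dots,u_k$, where the $u_q\in V_q'$ are uniform and independent. Let $m_i$ be the number of sampled vertices in $U_i$, so $m_1=m$. The sample is \emph{balanced} if every $m_i$ is $a$ or $m$. An unbalanced sample contains an $I$-pair or an $L$-pair, so by \eqref{eq:summary} it occurs with probability $O(1/n)$.

For $v\in R\cap V_p$, let $J_v$ be the set of sampled non-neighbors of $v$, so that $u_p\in J_v$. Let $i(v)$ be the row containing $u_p$, and define
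\[
\xi(v)=n\,\EE\big[m_{i(v)}-|J_v|\big].
\]

\smallskip\noindent\emph{Step 1: the contribution of $R$.}
Move each $v\in R\cap V_p$ to a row $i$ that minimizes $|U_i\cup V_p|$ among the rows meeting $V_p'$. Then join it to exactly the vertices outside its row and its cluster. The new partition is admissible. The new graph $G'$ has $\mu_0$ missing pairs and satisfies $(\ast)$. Moreover,
\[
d_G(v)=kn-n\,\EE|J_v|+o(\lambda),\qquad d_{G'}(v)\ge kn-n\,\EE m_{i(v)}-o(\lambda).
\]
Hence $e(G)\le e(G')+\sum_{v\in R}\xi(v)+o(\lambda|R|)$. Apply \eqref{eq:id} and Claim~\ref{clm:count} to $G'$. Since $e(G)\ge t_r(k)n^2+z+h$ and $|L_1|=o(\lambda)$, we obtain
\begin{equation}\label{eq:s1}
z+\mu_0\le e(U)+\sum_{v\in R}\xi(v)+o(\lambda|R|).
\end{equation}

\smallskip\noindent\emph{Step 2: the value of $R$ in the first row.}
Given a balanced sample, choose $y_i$ uniformly among the sampled vertices of $U_i$, independently for $2\le i\le r$. Let $A$ be the set of vertices of $R$ adjacent to all of $y_2,\dots,y_r$. For $v\in R\cap V_p$ write $j_l=|J_v\cap U_l|$, and put
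\[
f_v=m\prod_{l=1}^r\Big(1-\frac{j_l}{m_l}\Big)-m_{i(v)}+|J_v|.
\]
For an unbalanced sample put $A=\emptyset$ and $f_v=0$. The sampled vertices of row $1$ are independent of the rest of the sample, and $n\,\EE[m-j_1]=d(v,U)+o(\lambda)$. Therefore
\begin{equation}\label{eq:s2}
\PP(v\in A)\,d(v,U)=\xi(v)+n\,\EE f_v+o(\lambda).
\end{equation}

Consider a balanced sample. Put $i=i(v)$, $c=m_i-j_i\le a$, $j'=|J_v|-j_i$ and $\Pi=\prod_{l\ne i}(1-j_l/m_l)$. Then
\[
f_v\ge j'-c(1-\Pi)\ge j'-a\sum_{l\ne i}\frac{j_l}{m_l}\ge0 .
\]
If $j'>0$, then equality throughout requires $c=a$, a single nonzero $j_l$ with $l\ne i$, and $m_l=a$ for that $l$. Also, $f_v$ takes only finitely many values. So there is a constant $c_0>0$ such that
\begin{equation}\label{eq:strict}
\text{$f_v\ge c_0$ unless $J_v\sm\{u_p\}$ lies in a single row $l$, with $l=i(v)$ or $m_l=a$.}
\end{equation}
We now show that
\begin{equation}\label{eq:margin}
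n\,\EE f_v\ge\mu(v)/2\ \text{ for } v\in R\sm X,\qquad n\,\EE f_v=\Omega(\lambda)\ \text{ for } v\in X\sm X_1 .
\end{equation}

Let $v\in R_i\cap V_p$. Suppose the sample is balanced and contains no neighbor of $v$ in $U_i$. Then the product in $f_v$ vanishes, and at least $m_{i(v)}$ vertices of $J_v$ lie in $U_i\cup V_p$. So $f_v$ is at least the number of sampled vertices that form a missing pair with $v$. There are $\mu(v)-o(\lambda)$ vertices $w\notin R\cup L_1$ that form a missing pair with $v$, and each is sampled with probability at least $1/n$. Given that $w$ is sampled, our supposition holds with probability at least $2/3$, because $d(v,U_i)\le2m\eps n$ and there are $o(n)$ visitors. This proves the first bound.

Now let $v\in(X\sm X_1)\cap V_p$. If $V_p$ is a cluster of row $1$, then $v$ has more than $\eps n$ non-neighbors outside $Z_1\cup W_1$. So with probability $\Omega(1)$ the sample is balanced and $J_v$ meets a row other than row $1$. When $r\mid k$, all $m_l$ equal $m$, and \eqref{eq:strict} already gives the second bound for such $v$.

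In all remaining cases, $v$ has at least $\lambda$ non-neighbors in $U\sm V_p$. Otherwise, by richness, $H_1$ contains a $K_{t-1,t}$ whose large class lies in $N(v)$, and adding $v$ gives a $K_{t,t}$. Vertices outside $Q$ lie in $o(n)$ missing pairs. So we could extend this copy greedily to $F$, using vertices of $U_i\sm Q$, $i\ge2$, in the sets that witness that $v$ is wild.

Thus $J_v\sm\{u_p\}$ meets row $1$ with probability $\Omega(\lambda/n)$, independently of the sample outside row $1$. If $V_p$ is not a cluster of row $1$, this gives $f_v\ge c_0$ for every balanced sample. If it is, this gives $f_v\ge c_0$ for every balanced sample in which $J_v$ also meets another row. This completes the proof of \eqref{eq:margin}.

\smallskip\noindent\emph{Step 3: copying $A$ into the first row.}
We shall prove that
\begin{equation}\label{eq:s3}
z\ge e(U)+\sum_{v\in R}\PP(v\in A)\,d(v,U)-\frac14\Big(\mu_0+\sum_{v\in R\sm X}\mu(v)\Big)-o(\lambda|R|).
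\end{equation}
To use that $G$ is $F$-free, we must enlarge each $y_i$ to sets of $t$ vertices.

A \emph{cell} is a set $P=U_i\cap V_q'$ with $i\ge2$. Let $R(P)$ consist of the $v\in R_i$ whose cluster $V_p$ is such that $V_p\cup V_q\neq Z_l\cup W_l$ for every full row $l\ne i$. If $y_i\in P$, then $A\cap R_i\subseteq R(P)$. Indeed, if $V_p\cup V_q=Z_l\cup W_l$, then $y_l\in V_p$, and so $A$ avoids $V_p$.

By Claim~\ref{clm:ext}, there is no $K_{t,t}$ between $P$ and $R(P)\cap V_p$. Hence
\[
\sum_{y\in P}\binom{d(y,R(P)\cap V_p)}t\le(t-1)|R|^t\qquad\text{for every } p.
\]
Let $P'$ be the set of $y\in P$ with $d(y,R(P)\cap V_p)<t$ for all $p$. Then $P\sm P'$ has $O(|R|^t)$ vertices and sends $O(|R|^t)$ edges to $R(P)$.

For each $S\subseteq R(P)$ with $0\le|S|\le t$ and each $X'\subseteq X$, consider the vertices of $P'$ that are adjacent to all of $S$ and whose neighborhood in $X$ is exactly $X'$. Divide them into \emph{$S$-blocks} of size $t$, leaving fewer than $t$ over. Call $y\in P$ \emph{poor} if $y\notin P'$, or if $y$ is left over for some $S$. There are $O(|R|^t)$ poor vertices in $P$, and they send $O(|R|^t)$ edges to $R(P)$. If $y$ is not poor, let $Y(y)$ be the union of the blocks containing $y$. A vertex lies in at most $2^{kt}$ blocks, so it belongs to $Y(y)$ for at most $M:=t2^{kt}$ vertices $y$.

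Call a balanced outcome \emph{bad} if some $y_i$ is poor, or if there is a missing pair between two of the sets $Y(y_i)$. Call it \emph{good} otherwise. We have $\PP(y_i=w)\le2/n$, and $\PP(y_i=w,\,y_j=w')\le2/n^2$ for $i\ne j$. Since $\mu=O(n)$, a bad outcome has probability $O(|R|^t/n)$. Also, $|A|$ is at most $O(1)$ plus the sum of $d(y_i,R(P))$ over the poor $y_i$, where $P$ is the cell of $y_i$. By \eqref{eq:R}, the bad outcomes therefore contribute $O(|R|^t)=o(\lambda|R|)$ to $\EE\sum_{v\in A}d(v,U)$.

Consider a good outcome, so that $|A|=O(1)$. Let $U^-$ be the set of vertices of $U$ with a non-neighbor in some $Y(y_i)$. Let $A^-$ be the set of $v\in A\cap R_i$, over all $i$, with a non-neighbor in some $Y(y_j)$, $j\ne i$. All these non-adjacent pairs are missing pairs. For other outcomes put $U^-=A^-=\emptyset$. Recall that a tame vertex has at most $2m\eps n$ neighbors in its own row. Hence $\EE|U^-|\le2M\mu_0/n=O(1)$, and the expected number of edges of $G[U]$ meeting $U^-$ is at most $4Mm\eps\mu_0$. Similarly, for $v\in R\sm X$,
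\[
\PP(v\in A^-)\,d(v,U)\le 2m\eps n\cdot M\mu(v)\cdot\frac2{n^2}\cdot mn=4Mm^2\eps\mu(v).
\]

For a good outcome, let $G^*$ be the subgraph of $G$ induced on $(U\sm U^-)\cup(A\sm A^-)$, with the edges inside $A$ removed. We claim that $G^*$ is $K_{t,t}$-free. A copy of $K_{t,t}$ meets $A$ in an independent set $S$, so $|S|\le t$. For each $i\ge2$, take the $(S\cap R_i)$-block that contains $y_i$. It is complete to $S\cap(R_i\cup X)$ by construction, and to the rest of the copy by the definitions of $A^-$ and $U^-$. The blocks are complete to each other because the outcome is good. This gives $F\subseteq G$, a contradiction.

Next we make $G^*$ $m$-partite. Let $V_1,V_2$ be two clusters of row $1$. Split each vertex of $A\sm A^-$ into two non-adjacent vertices. One goes to $V_1$ and takes the edges to $U\sm V_1$, and the other goes to $V_2$ and takes the edges to $V_1$. This creates no $K_{t,t}$. To make room, delete $|A|$ old vertices of degree $O(n^{1-1/t})$ from each of $V_1$ and $V_2$. It follows that $z\ge e(G^*)-o(\lambda)$.

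For the other outcomes we use $z\ge e(U)$. Taking expectations gives \eqref{eq:s3}, since $4Mm^2\eps\le1/4$.

\smallskip
Combining \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, we get
\[
\sum_{v\in R}n\,\EE f_v-\frac14\sum_{v\in R\sm X}\mu(v)\le o(\lambda|R|).
\]
By \eqref{eq:margin} and $f_v\ge0$, the left side is $\Omega(\lambda|R\sm X_1|)=\Omega(\lambda|R|)$. This is a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By Claim~\ref{clm:R}, $R\subseteq U_1$, so $G$ itself satisfies $(\ast)$. Every vertex of $U_1$ has at most $2m\eps n$ non-neighbors outside $Z_1\cup W_1$. The greedy argument of Claim~\ref{clm:ext} therefore shows that $G[U_1]$ is $K_{t,t}$-free. Adding a vertex of degree $t-1$ creates no $K_{t,t}$, so $e(U_1)+(t-1)|L_1|\le z$. By \eqref{eq:id} and Claim~\ref{clm:count},
\[
e(G)\le t_r(k)n^2+z+h^*-\mu .
\]
With Theorem~\ref{thm:lower}, this proves (1) and (2).

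If $r\mid k$, then each $U_i$ is a union of $m$ clusters, and $G[U_i]$ is $K_{1,t}$-free for $i\ge2$ by $(\ast)$. Equality forces $\mu=0$, $e(U_1)=z$, and $e(U_i)=\lfloor(t-1)mn/2\rfloor$ for $i\ge2$. This proves (3).
\end{proof}

\end{document}
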